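\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\slt}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\ec}{\mathsf{c}}
\newcommand{\ej}{\mathsf{j}}
\newcommand{\en}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}

\begin{document}

\title{Limiting Curvature for Black Holes from Doubled Loop Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiller, Livine and Sartini have deformed the hidden $\ISO(2,1)$ symmetry of the black hole mini-superspace into an $\SO(2,2)$ symmetry and obtained non-singular black holes. Their curvature is nevertheless unbounded over the space of solutions, even at fixed mass. We classify the Hamiltonians, with arbitrary dependence on the momenta, for which the metric components evolve quadratically and generate a closed algebra of six charges. They form an eight-parameter family. Within it, we find necessary and sufficient conditions for a universal curvature bound to coexist with arbitrarily large black holes. The symmetry must be $\SO(2,2)$, and the dynamics must be that of two FLRW cosmologies, at least one of which is polymerized as in loop quantum cosmology. In the simplest such model all solutions are geodesically complete in the causal sense, and the Kretschmann scalar obeys the optimal bound $12/\ell^4$ for every mass and charge, with $\ell$ a fixed length. An extension to Kerr--Newman geometries has all its polynomial curvature invariants, of any derivative order, bounded independently of mass, charge and spin.
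\end{abstract}

\maketitle

A theory that resolves the black hole singularity should do more than make the curvature of each solution finite. It should set a scale that no solution exceeds, since otherwise some initial data would take it outside its own domain of validity. This is Markov's limiting curvature condition \cite{Markov}. It is natural to ask what such a condition implies for the symmetries of the theory.

Mini-superspaces give a precise setting for this question. The static spherically-symmetric sector of general relativity carries a hidden Poincar\'e symmetry $\ISO(2,1)$ \cite{GLS1}, tied to a Schr\"odinger symmetry \cite{BLOP} that survives the coupling to several matter fields \cite{SY}. It has been used to select polymer regularizations and to quantize the model \cite{GLS1,Sartini}. Geiller, Livine and Sartini (GLS) then deformed the Hamiltonian so that the symmetry becomes $\SO(3,1)$ or $\SO(2,2)$ \cite{GLS}. In the second case the black hole splits into two FLRW cosmologies and the singularity is replaced by a bounce. They proposed a general family of deformations, and asked for a universal argument linking symmetry to singularity resolution.

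The radius of their bounce is however an integration constant, and can be as small as one likes. In this paper we construct an $\SO(2,2)$-invariant Hamiltonian, with constant couplings, for which the Kretschmann scalar satisfies $\cK\le 12/\ell^4$ on all solutions. No initial condition is tuned, and the same length $\ell$ works for every mass and charge. We then extend the metrics to rotating ones and bound all their polynomial curvature invariants.

We also prove a converse. We classify the deformations of the charge algebra without restricting the dependence of the Hamiltonian on the momenta, and find five parameters beyond the three that label the GLS family up to canonical transformations. We then determine exactly which of these models have both large black holes and a limiting curvature. None of those with $\ISO(2,1)$ or $\SO(3,1)$ symmetry does, and no Hamiltonian quadratic in the momenta does. We end by discussing the limits of these results.

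%%%%%%%%%%%%%%%%%%
\section{Mini-superspace and charge algebra}
\label{sec:mini}
%%%%%%%%%%%%%%%%%%

We work with the line element
\begin{equation}
\label{line}
\rd s^2=2\,\rd\tau\,\rd u-\frac{\Delta(\tau)}{F(\tau)}\,\rd u^2+F(\tau)\,\rd\Omega^2\,,
\end{equation}
where the radial lapse has been absorbed in $\tau$. The spheres have area $4\pi F$ and the horizons are the zeros of $\Delta$.\footnote{The variables of \cite{GLS} are given by $F=\ell_s^2V_1$ and $\Delta=-\ell_s^2V_2/2$. We divide the action by $(u_2-u_1)/2G$, where $[u_1,u_2]$ is the fiducial interval. This does not affect the trajectories.} The reduced Einstein--Hilbert action leads to the Hamiltonian
\begin{equation}
H^0=2FP_FP_\Delta+\Delta P_\Delta^2\,,
\end{equation}
and the GLS deformation is $H^\lambda=H^0-4\lambda\Delta P_F^2$. For every Hamiltonian $H$ below, a dot denotes the evolution $\{\cdot,H\}$ in $\tau$, and a \emph{solution} is a trajectory satisfying the scalar constraint $H=1$.

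The symmetry is conveniently written with a two-dimensional commutative algebra $\bA=\R\oplus\R\ej$. Consider generators $K_\ea,C_\ea,L_\ea$, linear in $\ea\in\bA$, whose only non-zero brackets are
\begin{gather}
\{K_\ea,L_\eb\}=2C_{\ea\eb}\,,\qquad \{C_\ea,L_\eb\}=L_{\ea\eb}\,,\nn\\
\{K_\ea,C_\eb\}=K_{\ea\eb}\,.
\label{alg}
\end{gather}
This is the Lie algebra $\slt\otimes\bA$. The result of \cite{GLS1,GLS} is that $K_1=\Delta$ and $K_\ej=F$, together with $C_\ea=\dot K_\ea/2$ and $L_\ea=\ddot K_\ea/2$, satisfy \eqref{alg} with $L_1=H^\lambda$ and $\ej^2=-4\lambda$. One gets $\iso(2,1)$ for $\lambda=0$, $\so(3,1)$ for $\lambda>0$ and $\so(2,2)$ for $\lambda<0$. Whenever $H=L_1$, the six conserved charges are
\begin{equation}
\label{charges}
L_\ea\,,\qquad C_\ea-\tau L_\ea\,,\qquad K_\ea-2\tau C_\ea+\tau^2L_\ea\,.
\end{equation}

In all the models of this paper, $F$ and $\Delta$ are polynomials of degree at most two in $\tau$, with $\ddot\Delta=2$ on solutions. Suppose that $F=A(\tau-\tau_*)^2+r_0^2$ with $A>0$. In the coordinates $r=\sqrt A(\tau-\tau_*)$ and $U=u/\sqrt A$, the metric becomes
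\begin{gather}
\rd s^2=2\,\rd r\,\rd U-f\,\rd U^2+F\,\rd\Omega^2\,,\qquad f=D/F\,,\nn\\
F=r^2+r_0^2\,,\qquad D=r^2-2mr+q\,,
\label{metric}
\end{gather}
with
\begin{equation}
\label{mq}
m=-\tfrac12\sqrt A\,\dot\Delta(\tau_*)\,,\qquad q=A\,\Delta(\tau_*)\,.
\end{equation}
Here $m$ is the mass measured at $r\to+\infty$ and $r_0$ is the radius of the bounce. For $r_0=0$ this is the Reissner--Nordstr\"om metric with squared charge $q$. The role of the Hamiltonian is to decide which triples $(m,q,r_0)$ occur.

%%%%%%%%%%%%%%%%%%
\section{Doubled loop cosmology}
\label{sec:doubled}
%%%%%%%%%%%%%%%%%%

Our building block is the $\slt$ structure of loop cosmology, in which the volume is an elliptic generator \cite{Bojowald,LMB,BL}. Fix $\xi>0$ and $z\ge0$. For a canonical pair $(v,p)$ define
\begin{align}
h&=\frac{v-\sqrt{v^2-4\xi^2z}\,\cos2\xi p}{2\xi^2}\,,\label{block}\\
C&=\frac{\sqrt{v^2-4\xi^2z}\,\sin2\xi p}{2\xi}\,,\qquad K=v-\xi^2h\,.\nn
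\end{align}
Differentiating gives $\{K,h\}=2C$, $\{C,h\}=h$ and $\{K,C\}=K$, and the Casimir is $Kh-C^2=z$. The variables $v$ and $2\xi p$ are the height and the angle on the upper sheet of this hyperboloid, or on the upper cone if $z=0$. For $h>0$, the flow of $\pm h$ gives
\begin{equation}
\label{vtraj}
v(\tau)=h\,(\tau-\tau_0)^2+\frac zh+\xi^2h\,.
\end{equation}
When $z=0$ we have $h=v\sin^2(\xi p)/\xi^2$ and
\begin{equation}
(\dot v/v)^2=4\varrho\,(1-\xi^2\varrho)\,,\qquad\varrho=h/v\,.
\end{equation}
This is the effective Friedmann equation of loop quantum cosmology \cite{APS}, for a flat universe of volume $v$ containing dust of energy $h$.

We now take two copies, with Casimirs $z_+=z$ and $z_-=0$, and define the black hole model by
\begin{equation}
\label{model}
H=h_+-h_-\,,\quad F=\alpha(v_++v_-)\,,\quad\Delta=v_+-v_-\,,
\end{equation}
where $\alpha>0$. The momenta are related by $p_\pm=\alpha P_F\pm P_\Delta$, so that for $z=0$
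\begin{align}
H={}&\frac{F}{2\alpha\xi^2}\sin(2\alpha\xi P_F)\sin(2\xi P_\Delta)\nn\\
&+\frac{\Delta}{2\xi^2}\Big[1-\cos(2\alpha\xi P_F)\cos(2\xi P_\Delta)\Big]\,.
\label{Hexplicit}
\end{align}
The commuting triples $(K_+,C_+,h_+)$ and $(-K_-,C_-,-h_-)$ realize \eqref{alg} with $\bA=\R\oplus\R$ and $H=L_1$. The charges \eqref{charges} therefore generate an exact $\so(2,2)$ symmetry.

It is useful to introduce
\begin{equation}
\ell^2=\alpha\xi^2\,,\qquad Z=2\alpha z\,.
\end{equation}
As $\xi\to0$, the Hamiltonian tends to $H^\lambda+Z/(F+\alpha\Delta)$ with $\lambda=-\alpha^2/4$. Sending $\alpha\to0$ as well gives $H^0+Z/F$, which is the Reissner--Nordstr\"om mini-superspace. We thus refer to $Z$ as the squared charge.

Let us solve the model. The constraint gives $h_\pm=(w\pm1)/2$, where $w\ge1$ is the total dust energy. For $w>1$, the two volumes follow \eqref{vtraj} with bounce times $\tau_\pm$. Completing the square in $F$ gives $A=\alpha w$ and $\tau_*=(h_+\tau_++h_-\tau_-)/w$. In terms of the real number $n=(\tau_+-\tau_-)\sqrt{\alpha h_+h_-/w}$, the metric is \eqref{metric} with
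\begin{align}
m&=n\sqrt{w^2-1}\,,\nn\\
r_0^2&=n^2+\ell^2w+\frac{Z}{w+1}\,,\label{sol}\\
q&=-n^2+\ell^2w+\frac{Zw}{w+1}\,.\nn
\end{align}
For $w=1$ the volume $v_-$ is constant, and \eqref{sol} still holds with $n^2=\alpha v_-$. These are all the solutions. Three features deserve attention:
\begin{itemize}
\item The geometries depend on the couplings only through $\ell$ and $Z$. A change of normalization $u\to u/\gamma$, $\tau\to\gamma\tau$ sends $(\alpha,\xi,z)$ to $(\alpha/\gamma^2,\gamma\xi,\gamma^2z)$, so these two quantities do not depend on that fiducial choice.

\item The inequality of arithmetic and geometric means gives
\begin{equation}
r_0^2\ge\frac{m^2}{w^2}+\ell^2w\ge3\left(\frac{|m|\ell^2}{2}\right)^{2/3}.
\end{equation}
The first term comes from the delay between the two bounces, and the second from their minimal volumes. Either one can be made small by a choice of $w$, but their sum cannot.

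\item We have $|q-Z|=|2\ell^2w-r_0^2|\le r_0^2$. For $Z\le m^2$ and $1\ll w\ll m^2/\ell^2$, we get $r_0\ll m$, and the exterior is Reissner--Nordstr\"om up to terms of order $r_0^2/r^2$.
\end{itemize}

%%%%%%%%%%%%%%%%%%
\section{Limiting curvature}
\label{sec:curv}
%%%%%%%%%%%%%%%%%%

We first compute the curvature of \eqref{metric} for arbitrary $m$, $q$ and $r_0>0$. With $\rho=\sqrt F$ and primes denoting $r$-derivatives, the four independent components of the Riemann tensor form the vector
\begin{equation}
k=r_0^2\left(\frac{f''}2,\ \frac{f'\rho'}{2\rho},\ \frac{f'\rho'+2f\rho''}{2\rho},\ \frac{1-f\rho'^2}{\rho^2}\right).
\end{equation}
The Kretschmann scalar is a squared Euclidean norm,
\begin{equation}
r_0^4\,\cK=\|k\|^2:=4k_1^2+8k_2^2+8k_3^2+4k_4^2\,.
\end{equation}
Set $s=r/\rho$, $c=r_0/\rho$, $\hat m=m/r_0$ and $\hat q=q/r_0^2$. Then $s^2+c^2=1$ and $f=1-2\hat m\,sc+(\hat q-1)c^2$. Using $\rho'=s$, $r_0s'=c^3$ and $r_0c'=-sc^2$, we find
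\begin{equation}
\label{kdec}
k=k^{(0)}+\hat m\,k^{(1)}+(\hat q-1)\,k^{(2)}\,,
\end{equation}
where
\begin{align}
k^{(0)}&=c^4\,(0,\ 0,\ 1,\ 1)\,,\nn\\
k^{(1)}&=c^3s\,(6c^2-2s^2,\ s^2-c^2,\ s^2-3c^2,\ 2s^2)\,,\nn\\
k^{(2)}&=c^4\,(3s^2-c^2,\ -s^2,\ c^2-s^2,\ -s^2)\,.\nn
\end{align}
The maximum of $c^{2i}s^{2j}$ is $i^ij^j/(i+j)^{i+j}$. Dropping the negative terms, this gives
\begin{align}
\|k^{(0)}\|^2&=12c^8\le12\,,\nn\\
\|k^{(1)}\|^2&=224c^{10}s^2-160c^8s^4+48c^6s^6\le24\,,\nn\\
\|k^{(2)}\|^2&=12c^{12}-40c^{10}s^2+56c^8s^4\nn\\
&\le12c^2+5s^2\le12\,,\nn\\
\|k^{(0)}-k^{(2)}\|^2&=c^8(8-24s^2+108s^4)\le12\,.
\label{norms}
\end{align}
We deduce a two-sided estimate,
\begin{gather}
\tfrac12\,\cN\le\sup_r\sqrt\cK\le12\,\cN\,,\label{crit}\\
\cN:=\max\left(\frac1{r_0^2},\frac{|m|}{r_0^3},\frac{|q|}{r_0^4}\right).\nn
\end{gather}
The upper bound follows from \eqref{kdec}, \eqref{norms} and $2\sqrt{12}+\sqrt{24}<12$. For the lower bound, note that $\|k\|\ge2|k_4|$ and $\|k\|\ge2|k_3-k_2|=2|f|c^4$. At $r=0$ these give $\|k\|\ge2\max(1,|\hat q|)$, and at one of the points $r=\pm r_0$ they give $\|k\|\ge|\hat m|/2$.

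The GLS black holes are the case $\ell=Z=0$ of \eqref{sol}. For them \eqref{crit} yields
\begin{equation}
\sup_r\sqrt\cK\ge\frac{(w^2-1)^{3/2}}{2m^2}\,,
\end{equation}
which diverges with the integration constant $w$ at fixed $\lambda$ and fixed mass $m\neq0$.

\medskip

The situation changes when $\ell>0$. \emph{Every solution of the model \eqref{model}, for every $Z\ge0$, satisfies}
\begin{equation}
\label{bound}
\cK\le\frac{12}{\ell^4}
\end{equation}
\emph{at every point, and the constant $12$ is optimal.}

To prove this, split $r_0^2$ into the three fractions
\begin{equation}
\nu=\frac{n^2}{r_0^2}\,,\qquad t=\frac{\ell^2w}{r_0^2}\,,\qquad\epsilon=\frac{Z}{(w+1)r_0^2}\,,
\end{equation}
which are non-negative and sum to one. By \eqref{sol}, $\hat m^2=(w^2-1)\nu$ and $\hat q-1=-2\nu+(w-1)\epsilon$. If $\nu\le\frac12$, the vector $k^{(0)}-2\nu k^{(2)}$ is a convex combination of $k^{(0)}$ and $k^{(0)}-k^{(2)}$. If $\nu\ge\frac12$, we write it as $(k^{(0)}-k^{(2)})-(2\nu-1)k^{(2)}$. In both cases its norm is at most $\sqrt{12}\max(1,2\nu)$. Since $\ell^2/r_0^2=t/w$, we obtain
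\begin{align}
\ell^2\sqrt{\frac{\cK}{12}}&\le\frac tw\Big[\max(1,2\nu)+\sqrt{2\nu(w^2-1)}\Big]+t\epsilon\nn\\
&\le t\Big[\sqrt{\max(1,4\nu^2)+2\nu}+\epsilon\Big]\,.
\end{align}
The second line is the Cauchy--Schwarz inequality with the unit vector $(1,\sqrt{w^2-1})/w$. For $\nu\le\frac12$ the square root is at most $1+\nu$, so the right side is at most $t(2-t)\le1$. For $\nu\ge\frac12$ it is at most $3\nu$, so the right side is at most $3t(1-t)\le\frac34$. This proves \eqref{bound}. Finally, $n=Z=0$ gives $f=1$, which is the Ellis wormhole \cite{Ellis}. At its throat $\cK=12/(\ell^4w^2)$, and this approaches the bound as $w\to1$.

\medskip

\emph{These space-times are also timelike and null geodesically complete.} We extend them in the standard way \cite{Walker}, by gluing ingoing and outgoing charts $(r,U_\pm)$ across each zero of $f$ and adding a bifurcation sphere at each simple zero. Consider a causal geodesic with affine parameter $\varsigma$, energy $E$ and angular momentum $J$. Let $\Phi=\kappa+J^2/F$, with $\kappa=1$ in the timelike case and $\kappa=0$ in the null case. Then
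\begin{gather}
r_\varsigma^2=E^2-f\Phi\,,\qquad r_{\varsigma\varsigma}=-\tfrac12(f\Phi)'\,,\nn\\
\frac{\rd U_\pm}{\rd\varsigma}=\frac{E\pm r_\varsigma}{f}=\frac{\Phi}{E\mp r_\varsigma}\,.
\end{gather}
The functions $f\Phi$, $(f\Phi)'$ and $J/F$ are bounded on $\R$. If $\varsigma$ had a finite endpoint, $r$, $r_\varsigma$ and the angles would therefore converge there.

If $E\ne0$, or if $f\neq0$ at the limit, one of the $U_\pm$ has a bounded derivative and converges too. Suppose instead that $E=0$ and $f\to0$. If the geodesic lies in a horizon, it is a generator, and generators are complete in this extension. Otherwise it runs at constant $U_++U_-$ in a region $f<0$. The quadratic $D$ then has simple zeros, and the geodesic converges to a point of a bifurcation sphere. A geodesic with an endpoint in the space-time can be continued, so $\varsigma$ ranges over all of $\R$.

%%%%%%%%%%%%%%%%%%
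\section{Rotating black holes}
\label{sec:rot}
%%%%%%%%%%%%%%%%%%

The Kerr--Newman metric with charge $Q$ and spin parameter $a$ is built from two radial functions, $r^2$ and $r^2-2mr+Q^2+a^2$. They form a solution of the undeformed Hamiltonian $H^0+Z/F$ with
\begin{equation}
\label{Zspin}
Z=Q^2+a^2\,.
\end{equation}
We keep this value of the Casimir and Carter's separable form of the metric \cite{Carter}, and let the radial functions evolve with \eqref{model}. This prescription is an ansatz, which we do not derive from an axisymmetric action. It gives
\begin{gather}
\rd s^2=2\,\rd r\,\omega-\frac D\Sigma\,\omega^2+\Sigma\,\rd\theta^2+\frac{\sin^2\theta}{\Sigma}(\Sigma\,\rd\phi-a\,\omega)^2,\nn\\
\omega=\rd U-a\sin^2\theta\,\rd\phi\,,\quad\Sigma=F+a^2\cos^2\theta\,,
\label{rot}
\end{gather}
with $F$ and $D$ fixed by \eqref{metric}, \eqref{sol} and \eqref{Zspin}. Expanding the last square shows that the angles enter only through $\rd\Omega^2$, $\sin^2\theta\,\rd\phi$ and $\cos\theta$. The determinant is $-\Sigma^2\sin^2\theta$, and $\Sigma\ge\ell^2$. So \eqref{rot} is an analytic Lorentzian metric on all of $\R^2\times S^2$.

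Let $I$ be a polynomial scalar invariant of the Riemann tensor and its covariant derivatives, with $2N$ derivatives of the metric in each term. \emph{There is a number $c_I$, depending only on the expression of $I$, such that}
\begin{equation}
\label{allorder}
|I|\le c_I\,\ell^{-2N}
\end{equation}
\emph{at every point and for all $m$, $Q$, $a$ and $w$.} This includes the static case $a=0$.

We prove it by scaling. Take $a\ne0$ and stay away from the axis, since the other cases follow by continuity. Put $y=a\cos\theta$, $Y=a^2-y^2$, $\psi=\phi/a$ and $T=U-a\phi$. Then $\omega=\rd T+y^2\rd\psi$, and the last two terms of \eqref{rot} are $\Sigma\,\rd y^2/Y+Y\varpi^2/\Sigma$ with $\varpi=\rd T-F\rd\psi$. By analyticity, scalar invariants are unaffected by the complex change of coordinates
\begin{equation}
\rd T\to\rd T+iy^2\,\rd y/Y\,,\qquad\rd\psi\to\rd\psi-i\,\rd y/Y\,.
\end{equation}
It brings the metric to the double Kerr--Schild form familiar from \cite{Plebanski},
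\begin{equation}
\label{dKS}
\rd s^2=2\,\rd r\,\omega+2i\,\rd y\,\varpi+\frac{Y\varpi^2-D\omega^2}{\Sigma}\,,
\end{equation}
whose determinant is $-\Sigma^2$.

Now treat the five coefficients of $D=D_0+D_1r+D_2r^2$ and $Y=Y_0+Y_2y^2$ as independent. The metric, its inverse, and hence $I$, are polynomials in these coefficients and in $r,y,r_0,1/\Sigma$. Multiplying $D$ and $Y$ by $\gamma$, while dividing $T$ and $\psi$ by $\gamma$, divides the metric by $\gamma$. So $I$ is homogeneous of degree $N$ in the five coefficients.

Next, multiply $r,y,r_0,T,D_1$ by $\gamma$, multiply $D_0,Y_0$ by $\gamma^2$, and divide $\psi$ by $\gamma$. This multiplies the metric by $\gamma^2$. A monomial of degree $i$ in $(D_0,Y_0)$ and degree $j$ in $D_1$ thus comes with a function of $(r,y,r_0)$ that is homogeneous of degree $-2N-2i-j$. Since $\Sigma=r^2+y^2+r_0^2$, this function is continuous on the compact sphere $\Sigma=1$. It is therefore bounded by a constant times $\Sigma^{-N-i-j/2}$. Restoring the values of the coefficients and using $\Sigma\ge r_0^2$, we get
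\begin{equation}
\label{Ibound}
|I|\le c_I'\left(\frac1{r_0^2}+\frac{|m|}{r_0^3}+\frac{|q|+a^2}{r_0^4}\right)^N.
\end{equation}

The dynamics enters only at this point. From \eqref{sol} and \eqref{Zspin} we read
\begin{equation}
|m|\le wr_0\,,\qquad|q|\le wr_0^2\,,\qquad a^2\le Z\le2wr_0^2\,.
\end{equation}
The bracket in \eqref{Ibound} is then at most $5w/r_0^2\le5/\ell^2$, which proves \eqref{allorder}.

\medskip

Let us compare these results with earlier work. Metrics of the form \eqref{metric} are not new. Huang and Yang found them in an Einstein--Maxwell theory with a phantom scalar, where $r_0$ is a free constant, and their Kretschmann scalar agrees with \eqref{kdec} \cite{HY}. Sartini obtained the subfamily $q=r_0^2$ from wave-packets and from a polymer regularization preserving $\ISO(2,1)$ \cite{Sartini}. It is the limit $\alpha\to0$ of \eqref{sol} at $Z=0$, with $\xi$, $m$ and $\alpha w$ fixed. Our model combines this regularization with the GLS deformation. We show in section \ref{sec:select} that neither can give a limiting curvature alone.

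The Hamiltonian \eqref{Hexplicit} resembles those of Bodendorfer, Mele and M\"unch. In their first model the maximal curvature depends on the initial conditions \cite{BMM1}. In the second, a root of the Kretschmann scalar is chosen as a momentum and polymerized, and a uniform bound is observed numerically for neutral static black holes \cite{BMM2}. Ashtekar, Olmedo and Singh obtain a mass-independent bound for large black holes by letting the polymer parameters depend on the mass \cite{AOS}.

Limiting curvature is also known for metrics with a regular centre \cite{Hayward,Frolov}. Such metrics solve quasi-topological gravities \cite{BCH}, and some of these theories give static solutions with bounds independent of both mass and charge \cite{BHMV}. With rotation, a bound on algebraic invariants that is uniform in charge and spin was recently given for a Newman--Janis metric whose mass is fixed by its charge \cite{SR}. For rotating metrics with a de Sitter core, the invariants generally have direction-dependent limits at the ring \cite{Torres}. Rotating bounces avoid the ring \cite{FLMSV}, but their throat radius is a free parameter. In \eqref{allorder}, mass, charge and spin vary independently, all derivative orders are covered, and the throat radius is constrained by the radial dynamics.

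%%%%%%%%%%%%%%%%%%
\section{General deformation}
\label{sec:general}
%%%%%%%%%%%%%%%%%%

We now turn to the classification. Let $H(F,\Delta,P_F,P_\Delta)$ be a smooth function on a connected open set, with non-degenerate Hessian in the momenta. Following the requirements of \cite{GLS}, we call $H$ \emph{admissible} if:
\begin{itemize}
\item $\ddot\Delta=2H$ and $\{\ddot F,H\}=0$, so that both fields are quadratic in $\tau$;
\item the functions $F,\dot F,\ddot F,\Delta,\dot\Delta,\ddot\Delta,1$ are linearly independent, and their span $\mathfrak g$ is closed under the Poisson bracket.\footnote{For general Hamiltonians, closure does not follow from the first condition. If we replace $v_+=K_++\xi^2h_+$ by $v_+=K_++h_+^2$ in \eqref{model}, the evolution is still quadratic, but $\{v_+,\dot v_+\}=2v_+-6h_+^2$ is not in $\mathfrak g$.}
\end{itemize}
\emph{The admissible Hamiltonians are exactly those given by}
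\begin{gather}
H=L_1\,,\qquad\Delta=K_1+L_\mu+d_\Delta\,,\nn\\
F=K_\ej+L_{\mu\ej}+d_F\,,
\label{normal}
\end{gather}
\emph{locally on a four-dimensional coadjoint orbit $\cO$ of $\slt\otimes\bA$. Here $\ej^2=\sigma\ej-4\lambda$, $\mu\in\bA$, and $\sigma,\lambda,d_F,d_\Delta$ are real.} Together with the two Casimirs of the orbit, this makes eight real parameters.

Suppose first that $H$ is admissible. We use Morozov's lemma \cite{Jacobson}: in a finite-dimensional real Lie algebra, if $X\ne0$, $[W,X]=2X$ and $W$ is in the image of $[X,\cdot]$, then there is an $X'$ with $[X,X']=W$ and $[W,X']=-2X'$. It applies to $X=H$ and $W=\dot\Delta=\{H,-\Delta\}$. Thus $H$ belongs to a subalgebra $\mathfrak s\simeq\slt$ of $\mathfrak g$.

The map $\{\cdot,H\}$ has Jordan blocks of sizes $3$, $3$ and $1$ on $\mathfrak g$. By complete reducibility, $\mathfrak g=\mathfrak s\oplus\mathfrak t\oplus\R$, where $\mathfrak t$ is a second copy of the adjoint representation of $\mathfrak s$. The exterior square of $\mathfrak t$ is again the adjoint representation. By Schur's lemma, the bracket of two elements of $\mathfrak t$ has no central part, and its parts along $\mathfrak s$ and $\mathfrak t$ are multiples of the $\slt$ bracket. This says that $\mathfrak s\oplus\mathfrak t=\slt\otimes\bA$ for a two-dimensional unital commutative algebra $\bA$, with $H=L_1$.

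We now locate the fields in $\mathfrak g$. Since $\ddot K_\ea=2L_\ea$ and $\ddot\Delta=2L_1$, they have the form
\begin{align}
\Delta&=K_1+2C_\vartheta+L_\eta+d_\Delta\,,\nn\\
F&=K_\ej+2C_{\vartheta'}+L_{\eta'}+d_F\,,
\end{align}
with all labels in $\bA$. The element $\ej$ is not a multiple of $1$, because $\ddot F$ and $\ddot\Delta$ are independent. The two fields commute, so
\begin{equation}
0=\tfrac12\{\Delta,F\}=K_{\vartheta'-\ej\vartheta}+C_{\eta'-\ej\eta}+L_{\vartheta\eta'-\vartheta'\eta}\,.
\end{equation}
This forces $\vartheta'=\ej\vartheta$ and $\eta'=\ej\eta$. For any $\zeta\in\bA$, the flow of $L_\zeta$ is an automorphism of \eqref{alg} that fixes the $L$'s and acts as
\begin{equation}
\label{flow}
K_\ea\mapsto K_\ea+2C_{\zeta\ea}+L_{\zeta^2\ea}\,,\quad C_\ea\mapsto C_\ea+L_{\zeta\ea}\,.
\end{equation}
Redefining the generators by \eqref{flow} with $\zeta=\vartheta$ gives \eqref{normal}, with $\mu=\eta-\vartheta^2$. Finally, non-degeneracy means that $F,\Delta,\dot F,\dot\Delta$ are local coordinates. Their Hamiltonian vector fields span every tangent space, so the moment map is a local symplectomorphism into a single four-dimensional orbit.

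Conversely, define $H,F,\Delta$ by \eqref{normal} on such an orbit. The two fields commute, and the evolution and closure conditions follow from \eqref{alg}. The generators that are constant on $\cO$ form an ideal that acts trivially. A non-zero ideal has dimension at least three, which is impossible when $\dim\cO=4$. This proves linear independence. With $V_\ea=K_\ea+L_{\mu\ea}$, the second and third derivatives of $H$ in the momenta are
\begin{align}
\{V_\ea,\dot V_\eb\}&=2(K_{\ea\eb}-L_{\mu\ea\eb})\,,\nn\\
\{V_\ec,\{V_\ea,\dot V_\eb\}\}&=-8\,C_{\mu\ea\eb\ec}\,.
\label{hess}
\end{align}
The Hessian degenerates only where the linear form $\ea\mapsto K_\ea-L_{\mu\ea}$ vanishes on one of the finitely many non-zero ideals of $\bA$. By linear independence, this is a proper analytic subset of $\cO$. Away from it, Darboux's theorem provides momenta conjugate to $F$ and $\Delta$, which are locally unique up to the gradient of a function of $F$ and $\Delta$. This completes the classification.

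\medskip

The algebra $\bA$ is $\R\oplus\R$, the dual numbers or $\mathbb C$ when $\sigma^2-16\lambda$ is positive, zero or negative. The only possible symmetries are therefore $\so(2,2)$, $\iso(2,1)$ and $\so(3,1)$. Comparing Hessians, the general family of \cite{GLS} is the case $\sigma=\mu=d_F=d_\Delta=0$. Its two potential terms set the Casimirs, and its remaining terms are gradient shifts of the momenta. Equation \eqref{hess} also shows that $H$ is at most quadratic in the momenta if and only if $\mu=0$.

%%%%%%%%%%%%%%%%%%
\section{Symmetry selection}
\label{sec:select}
%%%%%%%%%%%%%%%%%%

We take the whole connected orbit $\cO$ as the phase space of a model, so that the symmetry acts globally. We say that the model has a \emph{limiting curvature} if $F\ge0$ on all solutions and a single constant bounds $\cK$ wherever $F>0$. We say that it has \emph{large black holes} if the values of $F$ at the zeros of $\Delta$ are unbounded over the solutions.

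\emph{A model has both properties if and only if its symmetry is $\so(2,2)$ and it takes the form}
\begin{gather}
H=h_+-h_-\,,\qquad v_\pm=K_\pm+\mu_\pm h_\pm+d_\pm\,,\nn\\
F=\alpha_+v_++\alpha_-v_-\,,\qquad\Delta=v_+-v_-\,,
\label{final}
\end{gather}
\emph{where $(K_\pm,C_\pm,h_\pm)$ are commuting $\slt$ triples, $h_+$ takes positive values, $h_-\ge0$ on all of $\cO$, and}
\begin{equation}
\label{cond}
\alpha_\pm>0\,,\quad\alpha_+\mu_++\alpha_-\mu_->0\,,\quad\inf_{x>0}B(x)>0\,.
\end{equation}
The function $B$ is defined in terms of the Casimirs $z_\pm$ by
\begin{equation}
B=\alpha_+b_++\alpha_-b_-\,,\quad b_\pm=\frac{z_\pm}{h_\pm}+\mu_\pm h_\pm+d_\pm\,,
\end{equation}
evaluated at $h_-=x$ and $h_+=1+x$. In particular one of the $\mu_\pm$ must be positive. The corresponding cosmology is then governed by the loop Hamiltonian \eqref{block}, with $\xi^2=\mu_\pm$ and volume $v_\pm-d_\pm$.

The proof relies on three observations. First, the flows \eqref{flow} preserve $H$ and so map solutions to solutions. Second, for $\ea\ne0$, the solutions with $L_\ea\ne0$ are dense among all solutions. Indeed the zero set of $L_\ea$ is nowhere dense in $\cO$, and the flow of $C_1$ rescales all the $L$'s by a common positive factor. Third, a limiting curvature implies
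\begin{equation}
\label{mbound}
|m|\le\text{const}\cdot r_0^3
\end{equation}
on all solutions with $A>0$. This follows from \eqref{crit} when $r_0>0$, and from the Reissner--Nordstr\"om singularity when $r_0=0$. Let us now assume both properties and examine the three algebras.

\medskip

For $\so(3,1)$ we have $\bA=\mathbb C$. Start from any solution and choose $\zeta$ with $\ej\zeta^2=-R$, where $R>0$. The flow \eqref{flow} sends $F$ to $F+2C_{\ej\zeta}-R$. The middle term is of order $\sqrt R$, so $F$ becomes negative for large $R$. This case is excluded.

For $\iso(2,1)$ we have $\ej=\sigma/2+\en$ with $\en^2=0$. Pick a solution with $L_\en\ne0$. Along it, $\dot K_\en$ is a non-constant affine function of $\tau$. The flow with $\zeta=\gamma\en$, for real $\gamma$, acts as
\begin{equation}
F\mapsto F+\tfrac12\sigma\gamma\dot K_\en\,,\qquad\Delta\mapsto\Delta+\gamma\dot K_\en\,.
\end{equation}
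Positivity of $F$ for all $\gamma$ forces $\sigma=0$, and then $A=L_\en>0$ and $\dot K_\en=\dot F$. The flow now leaves $r_0$ fixed and, by \eqref{mq}, shifts $m$ by $-\gamma A^{3/2}$. This contradicts \eqref{mbound}. The Poincar\'e translations thus change the mass without changing the size of the bounce.

We are left with $\so(2,2)$. Let $\ee_\pm$ be the two idempotents of $\bA$ with $\ee_++\ee_-=1$ and $\ee_+\ee_-=0$, and write $\ej=j_+\ee_++j_-\ee_-$, where $j_+\ne j_-$. The orbit is a product of two $\slt$ orbits. Setting $l_\pm=L_{\ee_\pm}$, we can rewrite \eqref{normal} as
\begin{gather}
H=l_++l_-\,,\qquad\Delta=W_++W_-\,,\nn\\
F=j_+W_++j_-W_-\,,
\end{gather}
with $W_\pm=K_{\ee_\pm}+\mu_\pm l_\pm+\text{const}$. Call a solution generic if $l_+l_-\ne0$. On such a solution
\begin{equation}
W_\pm=l_\pm(\tau-\tau_\pm)^2+\frac{z_\pm}{l_\pm}+\mu_\pm l_\pm+\text{const}\,,
\end{equation}
and the $\tau_\pm$ can be varied freely. On an $\slt$ orbit, the non-zero values of $l$ fill one open half-line if $z\ge0$, and both half-lines if $z<0$.

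Positivity of $F$ requires $j_\pm l_\pm\ge0$. If $j_-=0$, varying $\tau_-$ changes $m$ without bound and leaves $F$ fixed, against \eqref{mbound}. The same holds for $j_+$. So each $l_\pm$ has the sign of $j_\pm\neq0$ on every generic solution. Since $l_++l_-=1$, we may assume $j_+>0$.

Suppose that $j_->0$ too. Then $0<l_\pm<1$ on generic solutions. Moreover $z_\pm\ge0$, since otherwise $(l_+,l_-)=(-1,2)$ or $(2,-1)$ would give a solution. Both $W_\pm$ are then uniformly bounded below on generic solutions, and by density on all solutions. On a horizon $W_+=-W_-$, so both are bounded and so is $F$. Such a model has no large black holes.

Hence $j_-<0$. We then have $l_-\le0$ on all of $\cO$, since otherwise $l_\pm=\frac12$ would give a solution. Setting $\alpha_\pm=\pm j_\pm$, $h_\pm=\pm l_\pm$, $K_\pm=\pm K_{\ee_\pm}$ and $v_\pm=\pm W_\pm$, we arrive at \eqref{final} with $\alpha_\pm>0$.

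\medskip

It remains to show that a model \eqref{final} with $\alpha_\pm>0$ has both properties exactly when the last two conditions in \eqref{cond} hold. Since $B/h_+$ tends to $\alpha_+\mu_++\alpha_-\mu_-$ as $x\to\infty$, these two conditions are equivalent to
\begin{equation}
\label{cond2}
\inf_{x>0}\,B/h_+>0\,.
\end{equation}
On generic solutions $x=h_-$ takes every positive value, and $A=\alpha_+h_++\alpha_-h_-$. The quantity $n^2=\alpha_+\alpha_-h_+h_-(\tau_+-\tau_-)^2/A$ takes every non-negative value. Completing the square as in section \ref{sec:doubled} gives
\begin{align}
r_0^2&=n^2+B\,,\qquad m^2=\frac{(\alpha_++\alpha_-)^2}{\alpha_+\alpha_-}\,h_+h_-n^2\,,\nn\\
q&=\left(\frac{\alpha_-h_-}{\alpha_+}-\frac{\alpha_+h_+}{\alpha_-}\right)n^2+A(b_+-b_-)\,.
\label{gensol}
\end{align}

Assume a limiting curvature. Positivity of $F$ gives $B\ge0$, and $B=0$ would violate \eqref{mbound} as $n\to0$. Taking $n=0$ in \eqref{crit} then bounds $B$ below by a positive constant. Taking $n^2=B$ in \eqref{mbound} bounds it below by a positive multiple of $\sqrt{h_+h_-}\ge x$. Together these give \eqref{cond2}.

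Conversely, assume \eqref{cond2}. In what follows the implied constants depend only on the model. Since $h_+\ge1$, the quantities $1$, $h_\pm$, $A$ and $|b_+|$ are $O(h_+)$, hence $O(B)$. So is $|b_-|=|B-\alpha_+b_+|/\alpha_-$. Using $B\le r_0^2$ and $n^2\le r_0^2$ in \eqref{gensol}, we get $1=O(r_0^2)$, $|m|=O(r_0^3)$ and $|q|=O(r_0^4)$. By \eqref{crit}, $\cK$ is uniformly bounded on generic solutions. As $F$ is bounded away from zero, the bound extends to all solutions by continuity.

Finally, fix $x$ and let $|\tau_+-\tau_-|\to\infty$. Then $\Delta(\tau_+)<0$, so there is a horizon, while $F\ge n^2\to\infty$. The model has large black holes, and the proof is complete.

%%%%%%%%%%%%%%%%%%
\section{Conclusion \& Outlook}
%%%%%%%%%%%%%%%%%%

We have classified the deformations of the black hole mini-superspace that keep its quadratic evolution and a closed algebra of six charges. Among them, a limiting curvature and large black holes coexist only for $\SO(2,2)$, and exactly under the conditions \eqref{final} and \eqref{cond}. For this class of models, this answers the question raised in \cite{GLS} about the link between symmetry and singularity resolution. The doubled cosmology found there is necessary, and it must be supplemented by a bounce of loop type.

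The simplest such model is the difference of two loop cosmologies. Its solutions are causally geodesically complete and satisfy the optimal bound $\cK\le12/\ell^4$ for all masses and charges. When the spin is included in the Casimir, the same length controls every polynomial curvature invariant of the rotating metrics \eqref{rot}.

These results have limits. First, they concern the mini-superspace. We have not embedded the model in a covariant field theory, and, as in \cite{GLS}, the solutions carry a second parameter $w$ besides the mass. The classification also leaves out models whose fields are not quadratic in $\tau$ or whose charges do not close.

Second, the non-extremal black holes have an inner horizon, and their second asymptotic region has mass $-m$. The rotating metrics can contain closed timelike curves at negative $r$, as the Kerr metric does. Our bounds hold for the stationary geometries and say nothing about their stability.

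Finally, the model is well suited to group quantization. The area $4\pi F$ in \eqref{model} is a sum of two elliptic generators, which have discrete spectra in the positive discrete series of $\slt$. It would be interesting to know whether \eqref{bound} survives there as an operator inequality.

\end{document}
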